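# Preferential attachment on the fly: a short proof via smallest neighbours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Even, Levi, Medina and Rosén proved that a Barabási–Albert tree can be sampled exactly, on the fly, at polylogarithmic cost per adjacency-list query. We give a short, self-contained proof with better bounds. It rests on one observation. Join each pair $i,j$ independently with probability $1/|i-j|$, and let each vertex point to its smallest neighbour. The result is exactly a random recursive tree. The auxiliary graph has independent edges and logarithmic degrees, so it is easy to sample lazily.

## 1. The theorem

Write $[L]=\{1,\dots,L\}$.

The *Barabási–Albert graph* $BA_n$ [2] has vertex set $[n]$ and edges $e_x=\{x,p(x)\}$ for $x\in[n]$. Here $p(1)=1$, and for $i<x$,

$$\Pr[\,p(x)=i \mid p(1),\dots,p(x-1)\,]=\frac{\deg_{x-1}(i)}{2x-2}.$$

The degree $\deg_{x-1}$ is taken in $e_1,\dots,e_{x-1}$, with the loop counted twice.

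The *copying model* $Z_n$ [8] instead picks a uniform $y\in[x-1]$ and sets $p(x)$ to $y$ or to $p(y)$ by a fair coin. In the *random recursive tree*, each $x\ge2$ independently picks a uniform parent $u(x)\in[x-1]$.

A user accesses a graph through queries $\mathrm{Next}(v)$. The $t$-th query on $v$ returns the $t$-th smallest neighbour of $v$, or $n+1$ if there is none. An *on-the-fly generator* starts with empty memory. Its answers must have exactly the joint distribution they would have if the whole graph had been sampled in advance. Queries may be adaptive. We use a RAM with $O(\log n)$-bit words and fair random bits.

**Theorem 1.** *There is an on-the-fly generator for $BA_n$ with the following guarantee. For every constant $c>0$ and any number of queries, with probability at least $1-n^{-c}$, every query uses $O(\log^3 n)$ time, $O(\log^3 n)$ random bits and $O(\log^2 n)$ additional words. The same holds for $Z_n$ and for the random recursive tree.*

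### Previous work and what is new

The problem and its solution are due to Even, Levi, Medina and Rosén [5]. I know of no other proof of their theorem and no later improvement of its bounds. The costs per query compare as follows.

| | Time | Random bits | Added space |
|---|---|---|---|
| [5], $BA_n$ | $O(\log^6 n)$ | $O(\log^5 n)$ | $O(\log^3 n)$ |
| [5], recursive tree | $O(\log^5 n)$ | $O(\log^4 n)$ | $O(\log^2 n)$ |
| Theorem 1, all three models | $O(\log^3 n)$ | $O(\log^3 n)$ | $O(\log^2 n)$ |
| Optional appendix, all three models | $O(\log^2 n)$ | $O(\log^2 n)$ | $O(\log n)$ |

The hard part of [5] is finding the children of a vertex in a recursive tree. Each answer changes the conditional distribution of the parents of many other vertices. To track this, [5] keeps a "front" for each vertex and counts potential parents with order-statistics trees. It also uses two invariants, one restored by recursive internal queries, a candidate-rejection loop, and an exact sampler for non-uniform dice. The analysis cites bounds on the height and maximum degree of recursive trees.

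The new ingredient here is the smallest-neighbour representation of Lemma 3, which makes all of this machinery unnecessary. The generator never computes a conditional probability. It needs only uniform random integers and ordinary search trees.

The other ingredients are known:

- Lemma 2 is the classical independence of records, or Feller coupling [6, 9].
- The auxiliary graph is a one-dimensional relative of Kleinberg's small-world graph [7]. Generators for graphs with independent edges are studied in [4]. We need only an easy sparse case, which we prove.
- The passage from recursive trees to $BA_n$ combines the half-edge array of Batagelj and Brandes [3], the pointer chasing of Sanders and Schulz [10], and the priority queue of [5]. The equivalence of $BA_n$ and $Z_n$ appears in [1].

Sections 2–4 are the entire proof. Throughout, tables and sets are balanced search trees that store only the entries written so far. Thus they need no initialization, and each lookup, insertion, deletion or minimum takes $O(\log n)$ time. A *draw* is the choice of a uniform integer from some $[L]$.

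## 2. The random recursive tree

Call a random subset of $[L]$ *harmonic* if it contains each $d\in[L]$ independently with probability $1/d$.

```
Harm(L):
    R ← ∅
    while L ≥ 1:  draw d from [L];  add d to R;  L ← d − 1
    return R
```

**Lemma 2.** *Let $R$ be a harmonic subset of $[L]$.*

- *(a) If $L\ge1$, then $\max R$ is uniform on $[L]$.*
- *(b) The output of $\mathrm{Harm}(L)$ is distributed as $R$.*
- *(c) $\Pr[|R|\ge k]\le (L+1)2^{-k}$.*

*Proof.* For (a),

$$\Pr[\max R=d]=\frac1d\prod_{i=d+1}^{L}\frac{i-1}{i}=\frac1L .$$

Given $\max R=d$, the rest of $R$ is a harmonic subset of $[d-1]$, so (b) follows by induction. For (c), apply Markov's inequality with $\mathbb E\,2^{|R|}=\prod_{d\le L}(1+1/d)=L+1$. ∎

The *harmonic graph* $H$ on $[N]$ contains each pair $\{i,j\}$ independently with probability $1/|i-j|$. For $x\ge2$ define

$$u(x)=\text{the smallest neighbour of }x\text{ in }H.$$

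Since $x-1$ is always a neighbour of $x$, we have $u(x)<x$.

**Lemma 3.** *The map $u$ is the parent map of a random recursive tree on $[N]$.*

*Proof.* The distances from $x$ to its smaller neighbours form a harmonic set $R_x\subseteq[x-1]$, and $u(x)=x-\max R_x$. By Lemma 2(a), this is uniform on $[x-1]$. The sets $R_x$ depend on disjoint sets of pairs, so they are independent. ∎

We sample $H$ lazily, letting each pair be decided by whichever endpoint is visited first. Initially all vertices are unmarked and all sets $A[v]$ are empty.

```
Nbrs(v):
    if v is unmarked:
        S ← {v − d : d ∈ Harm(v − 1)} ∪ {v + d : d ∈ Harm(N − v)}
        for each unmarked w ∈ S:  add w to A[v];  add v to A[w]
        mark v
    return A[v]

Parent(x):    return min Nbrs(x)                              (x ≥ 2)
Children(v):  return {x ∈ Nbrs(v) : x > v and Parent(x) = v}
```

**Lemma 4.** *Take any adaptive sequence of calls to $\mathrm{Nbrs}$. For the analysis only, follow it by $\mathrm{Nbrs}(1),\dots,\mathrm{Nbrs}(N)$. The graph $H$ finally stored in $A$ is a harmonic graph, and every call $\mathrm{Nbrs}(v)$ returned the neighbourhood of $v$ in $H$.*

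*Proof.* Edges are added only between unmarked vertices. So $A[v]$ never changes once $v$ is marked, which proves the second claim.

The call that marks $v$ decides the pairs $\{v,w\}$ with $w$ unmarked. By Lemma 2(b), given the past, these become edges independently with probabilities $1/|v-w|$. Every pair is decided exactly once.

Now fix the caller's own coins, if any, and a graph $H_0$. As long as all decisions agree with $H_0$, the answers are determined by $H_0$, and hence so is the next vertex to be marked. The chain rule gives

$$\Pr[H=H_0]=\prod_{\{i,j\}\in H_0}\frac1{|i-j|}\prod_{\{i,j\}\notin H_0}\Big(1-\frac1{|i-j|}\Big).\qquad∎$$

By Lemmas 3 and 4, Parent and Children give exact access to a random recursive tree. The adjacency list of $v$ in that tree is $\mathrm{Parent}(v)$, if $v>1$, followed by $\mathrm{Children}(v)$ in increasing order.

## 3. Preferential attachment

Take $N=2n$, and regard $2x-1$ and $2x$ as the two ends of the edge $e_x$. Define the *owner* of each end by

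$$o(1)=1,\qquad o(2x)=x,\qquad o(h)=o(u(h))\quad\text{for odd }h\ge3,$$

and put $p(x)=o(2x-1)$.

**Lemma 5.** *The graph with edges $\{x,p(x)\}$ is distributed as $BA_n$, and also as $Z_n$.*

*Proof.* Fix $x\ge2$ and condition on $u(2),\dots,u(2x-2)$. This determines $e_1,\dots,e_{x-1}$, and vertex $i$ owns exactly $\deg_{x-1}(i)$ of the ends in $[2x-2]$. Since $u(2x-1)$ is still uniform on $[2x-2]$, its owner $p(x)$ follows the rule of $BA_n$.

Also, $u(2x-1)$ equals $2y$ or $2y-1$ by a fair coin, with $y$ uniform on $[x-1]$. These ends have owners $y$ and $p(y)$, which is the rule of $Z_n$. ∎

The rest of the generator is as follows.

```
Owner(h):
    while h is odd and h > 1:  h ← Parent(h)
    return ⌈h/2⌉

Push(v, h):  insert the odd elements of Children(h) into Q[v]

Next(v):
    if this is the first query on v:
        Q[v] ← ∅;  Push(v, 2v)
        if v = 1:  Push(v, 1)
        return Owner(2v − 1)
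    if Q[v] is empty:  return n + 1
    remove the least element h from Q[v];  Push(v, h)
    return (h + 1)/2
```

**Lemma 6.** *Successive calls to $\mathrm{Next}(v)$ return the neighbours of $v$ in increasing order, and then $n+1$.*

*Proof.* The sorted neighbours of $v$ are $p(v)$, followed by the $x>v$ with $p(x)=v$. The first call returns $p(v)$. The other neighbours are the numbers $(h+1)/2$ for $h$ in

$$D=\{h\ge3 : h\text{ odd},\ o(h)=v\}.$$

Call $2v$ a *root*, and also call $1$ a root if $v=1$. By the definition of $o$, an odd $h\ge3$ lies in $D$ exactly when $u(h)$ is a root or lies in $D$. So only elements of $D$ enter $Q[v]$. Each enters at most once, since it has only one parent.

After any call, let $h$ be the least element of $D$ not yet removed, if there is one. Its parent $u(h)<h$ is a root or has already been removed. Hence $h$ is in $Q[v]$, and it is removed next. ∎

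This proves that the generator is exact.

## 4. Cost

We implement a draw from $[L]$ by rejection sampling. Each *trial* uses $\lceil\log_2L\rceil$ fair bits and, given the past, succeeds with probability at least $1/2$.

Let $k=\lceil(c+2)\log_2n\rceil+5$ and $K=6k^2$. We exclude four bad events.

1. *Some call to Harm returns at least $k$ elements.* There are at most $2N$ calls, each with $L<N$. By Lemma 2(c), the probability is at most $2N^22^{-k}$.

2. *Some vertex has at least $k$ smaller, or at least $k$ larger, neighbours in $H$.* These $2N$ sets of distances are harmonic, so the same bound applies.

3. *For some $h$, the loop in $\mathrm{Owner}(h)$ takes more than $k$ steps.* For odd $h\ge3$, the parent $u(h)$ is even with probability exactly $1/2$. The loop visits decreasing values, so each step reads a new independent parent. The probability is therefore at most $N2^{-k}$.

4. *Some $K$ or fewer consecutive draws take more than $4K$ trials.* The whole run has at most $N^2$ draws. By a union bound over the starting draw and Hoeffding's inequality, the probability is at most
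$$N^2\Pr[\mathrm{Bin}(4K,\tfrac12)<K]\le N^2e^{-K/2}\le N^22^{-k}.$$

Since $N\le2n$, the total is at most $6N^22^{-k}\le n^{-c}$, however many queries are made.

Suppose no bad event occurs. A call to Nbrs makes at most $2k$ draws and $O(k)$ search-tree operations. Children and Owner each call Nbrs at most $k$ times. A query calls Children at most twice and Owner at most once, and makes $O(k)$ further search-tree operations.

So each query makes $O(k^2)$ search-tree operations and at most $K$ draws, hence at most $4K$ trials. It uses $O(k^2\log n)$ time and random bits, and $O(k^2)$ new words. For the recursive tree, take $N=n$. A query then calls Parent or Children once, and the same bounds hold. Theorem 1 is proved. ∎

## Appendix. Saving one more logarithm

This appendix is not needed for Theorem 1. At the price of one order-statistics tree, it improves all three bounds. It also matches the bounds that [5] states for its auxiliary parent operation, where a draw is treated as a primitive. The idea of indexing harmonic probabilities by rank comes from [5].

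**Proposition 7.** *Theorem 1 holds with $O(\log^2n)$ time, $O(\log^2n)$ random bits and $O(\log n)$ additional words per query. A parent query in the recursive tree needs at most one draw, $O(\log n)$ further time and $O(1)$ words.*

*Proof.* We replace Parent and Children and keep Section 3 unchanged. Maintain a set $O$ of *open* vertices, initially $[N]$. Let $\mathrm{rank}(y)=|O\cap[y]|$, and let $\mathrm{select}(r)$ be the $r$-th smallest open vertex. To *fix* $u(x)=j$ means to record this value and add $x$ to a set $C[j]$.

```
Parent(x):
    if u(x) is unfixed:  draw r from [rank(x − 1)];  fix u(x) = select(r)
    return u(x)

Children(j):
    if j ∈ O:
        if j < N:  Parent(j + 1)
        for each r ∈ Harm(|O|):
            x ← select(r) + 1
            if j < x ≤ N and u(x) is unfixed:  fix u(x) = j
        remove j from O
    return C[j]
```

*Exactness.* We fix $u(j+1)$ before closing $j$. So whenever $u(x)$ is unfixed, $x-1$ is open. In particular, the numbers $\mathrm{rank}(x-1)$ for such $x$ are positive and distinct.

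Compare with a tree sampled in advance, which reveals $u(x)$ on a parent query, and reveals $u(j+1)$ and the children of $j$ on a children query. The revealed information says exactly that $u$ takes the fixed values and that every unfixed $u(x)$ lies in $O$. Given this, the unfixed $u(x)$ are independent and uniform on $O\cap[x-1]$. Parent samples from this law.

For open $j$, the events $u(x)=j$, over $x>j$ with $u(x)$ unfixed, are therefore independent with probabilities $1/\mathrm{rank}(x-1)$. The loop fixes $u(x)=j$ exactly when $\mathrm{rank}(x-1)$ lies in the harmonic set. These ranks are distinct, so the loop also samples from the correct law.

*Cost.* Store the closed vertices $c_1<c_2<\cdots$ in a balanced search tree with subtree sizes. There are $c_i-i$ open vertices below $c_i$, so

$$\mathrm{rank}(y)=y-|\{i:c_i\le y\}|,\qquad \mathrm{select}(r)=r+|\{i:c_i-i<r\}|.$$

Both $c_i$ and $c_i-i$ are nondecreasing, so each count takes one $O(\log n)$-time descent. This gives the claim about Parent.

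Now repeat Section 4 with $K=3k$. Replace event 2 by the event that some vertex has at least $k$ children. By Lemma 3, its probability is no larger. Outside the bad events, each query makes at most $3k$ draws and $O(k)$ search-tree operations, which gives the stated bounds. ∎
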